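\documentclass{amsart}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F_2}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Tot}{\operatorname{Tot}}

\begin{document}
\title[Real semistable degenerations via the Smith inequality]{Betti numbers of real semistable degenerations via the Smith inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a totally real semistable degeneration whose special fiber is stratified by cohomologically simple varieties. Ambrosi and Manzaroli bounded each Betti number of a nearby real fiber by the cohomology of certain complexes, and showed that these complexes rationally compute the Hodge numbers. We give a short proof of their theorem. The bound comes from the Smith inequality, applied to the strata of two consecutive dimensions. The Hodge numbers come from Steenbrink's complex, cut down to three consecutive weights.
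\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We write $b_p(Z)=\dim H^p(Z,\F)$ for a topological space $Z$, and $h^{p,q}(V)=\dim H^p(V,\Omega^q_V)$ for a smooth projective variety $V$.

\subsection{Individual Betti numbers}
Every real algebraic variety $V$ satisfies the Smith--Thom inequality $\sum_p b_p(V(\R))\le\sum_p b_p(V(\C))$, and $V$ is called \emph{maximal} when equality holds. The degreewise estimate
\[
b_p(V(\R))\le \sum_q h^{p,q}(V)
\]
fails in general, but it often holds close to a degenerate variety. Renaudineau and Shaw \cite{RS} proved it for hypersurfaces near a smooth tropical limit, as Itenberg had conjectured. They pass through a bound by tropical homology, which was extended to higher codimension in \cite{RRS}. Ambrosi and Manzaroli \cite{AM} found a version for semistable degenerations with no ambient toric variety.

Each of these proofs filters a complex computing the real Betti numbers and then identifies the graded pieces. We prove the theorem of \cite{AM} without such a filtration, and we also shorten its Hodge-theoretic part.

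\subsection{Main result}
Let $C$ be a smooth real curve, $0\in C(\R)$, and $f:X\to C$ a real projective morphism of relative dimension $n$, smooth away from $0$. We suppose that $f$ is \emph{strictly semistable} and \emph{totally real}. This means that $X$ is smooth, that near each point of $X_0(\C)$ the map $f$ is a product of some of the local analytic coordinates, and that the irreducible components $X_i$ $(i\in I)$ of $X_0(\C)$ are smooth and real. For $\emptyset\ne J\subseteq I$ put
\[
X_J=\bigcap_{i\in J}X_i,\qquad X_J^0=X_J\setminus\bigcup_{i\notin J}X_i .
\]
Let $\mathfrak Z$ be a stratification of $X_0$ by smooth real varieties which refines $\{X^0_J\}$. For a ring $A$, Ambrosi and Manzaroli attach to $\mathfrak Z$ cochain complexes $C^\bullet_{q,\mathfrak Z,A}$, recalled in Section \ref{sec:complex}. Their hypotheses, imposed on every stratum $S\in\mathfrak Z$, are:
\begin{enumerate}
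\item[(a)] $H^i(S(\R),\F)$ vanishes for $i\ge1$;
\item[(b)] $S$ is maximal;
\item[(c)] for $i\geq 1$, the group $H^i(S(\C),\Z)$ has no torsion and $H^i(S(\C),\Q)$ is a pure Hodge structure of type $(i,i)$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.3.1]{AM}}]\label{main}
Let $t\in C(\R)\setminus\{0\}$ be close to $0$.
\begin{enumerate}
\item Under (a) and (b), for every $p$,
\[
b_p(X_t(\R))\le\sum_{q=0}^n\dim H^p(C^\bullet_{q,\mathfrak Z,\F}).
\]
\item Under (c), for all $p$ and $q$,
\begin{enumerate}
\item[(i)] $\dim H^p(C^\bullet_{q,\mathfrak Z,\Z}\otimes\Q)=h^{p,q}(X_t)$;
\item[(ii)] $C^\bullet_{q,\mathfrak Z,\Z}$ consists of free abelian groups of finite rank, and $C^\bullet_{q,\mathfrak Z,\Z}\otimes A\simeq C^\bullet_{q,\mathfrak Z,A}$ for every ring $A$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In \cite{AM}, part (2) is stated under all three hypotheses and with $A=\F$. The universal coefficient theorem gives the following consequence.

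\begin{corollary}[{\cite[Corollary 1.3.2]{AM}}]
If (a), (b), (c) hold and no group $H^p(C^\bullet_{q,\mathfrak Z,\Z})$ has torsion, then $b_p(X_t(\R))\le\sum_q h^{p,q}(X_t)$ for all $p$ and all real $t\neq0$ close to $0$.
\end{corollary}

\subsection{Strategy}
\subsubsection{Real Betti numbers}
We keep the starting point of \cite[Sections 5.1--5.3]{AM}. The general fiber is replaced by a space $Y$ with an involution, lying over $X_0$. The part of $Y$ over each stratum is maximal, and the cohomology of the fixed locus is computed by one complex $D^\bullet$. We reprove these two facts in a few lines.

At this point \cite{AM} uses equivariant cohomology to filter $D^\bullet$. We count dimensions instead. By maximality, $D^\bullet$ and $\bigoplus_qC^\bullet_{q,\mathfrak Z,\F}$ have terms of equal dimension. The Smith inequality over the strata of dimensions $p$ and $p+1$ then says precisely that the $p$-th differential of the first complex has rank at least that of the second. This proves (1).

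\subsubsection{Hodge numbers}
Hypothesis (c) forces $Y$ to be a \emph{trivial} torus bundle over each stratum, which gives (ii) at once. For (i), the proof in \cite{AM} compares the Leray spectral sequences over the strata with the vanishing cycles spectral sequence. It needs Hodge structures on both, and the degeneration of the latter at $E_3$. We use neither spectral sequence. We show that both sides of (i) depend on only three consecutive graded pieces of Steenbrink's complex, and that by parity both are the dimension of one cohomology group of this subquotient. No differentials have to be matched.

The idea of comparing such complexes with Steenbrink's weight spectral sequence is due to Itenberg, Katzarkov, Mikhalkin and Zharkov \cite{IKMZ} in the tropical setting; see \cite{AP,AAPS,Mik} for later developments.

Besides standard sheaf theory, we quote the Smith inequality, the description of the real fiber in \cite{Rau}, and the classical mixed Hodge theory of Deligne and Steenbrink. All of these also enter the original proof, and none of them involves $\mathfrak Z$ or (a)--(c). No result of \cite{AM} is assumed.

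\subsection{Organisation of the paper}
After fixing conventions in Section \ref{sec:notation}, we define $Y$ and the complexes in Section \ref{sec:blowup}. Sections \ref{sec:one} and \ref{sec:two} prove the two parts of Theorem \ref{main} and are independent of each other.

\section{Notation and conventions}\label{sec:notation}
\subsection{Stratifications}
We identify a variety with its space of complex points. As usual, the strata are finite in number, locally closed and of pure dimension, and the closure of each is a union of strata. Let $S_p$ be the union of the strata of complex dimension $p$. It is their topological disjoint union, and $U_p=\bigcup_{p'\ge p}S_{p'}$ is open in $X_0$.

\subsection{Degenerations}
A real local coordinate identifies a neighbourhood of $0$ in $C$ with the unit disc, and we replace $X$ by the preimage of this disc. Nothing is lost, since the topology of $X_t(\R)$ and the Hodge numbers of $X_t$ are locally constant on $C(\R)\setminus\{0\}$.

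\section{The real oriented blow-up}\label{sec:blowup}
\subsection{Definition}
Let $s_i$ be the canonical section of $L_i=\mathcal O_X(X_i)$, and let $\mathbb S(L_i)$ be the circle bundle of closed real half-lines in $L_i$. The real oriented blow-up of $X$ along $X_0$ is
\[
\widetilde X=\{(x,(u_i)_{i\in I}) : u_i\in\mathbb S(L_i)_x,\ s_i(x)\in u_i\},
\]
with its proper projection $\rho:\widetilde X\to X$. In a chart where $f=\prod_{i\in J}z_i$, it replaces each $z_i$, $i\in J$, by polar coordinates $(|z_i|,u_i)\in\R_{\geq0}\times S^1$. So $\widetilde X$ is a manifold with corners with interior $X\setminus X_0$, and $f/|f|$ extends to a map $\alpha:\widetilde X\to S^1$, locally given by $\prod_{i\in J}u_i$. Put
\[
Y=\rho^{-1}(X_0)\cap\alpha^{-1}(1),\qquad \pi=\rho|_Y,\qquad Y_S=\pi^{-1}(S),\qquad Y_p=\pi^{-1}(S_p).
\]
Since the $X_i$ are real, conjugation lifts to an involution $\sigma$ of $\widetilde X$ preserving $Y$. The space $\widetilde X$ is the Kato--Nakayama space of $(X,X_0)$ \cite[(1.2.3)]{KN}, and $Y$ is the space denoted $X^{log}_{0,1}(\C)$ in \cite{AM}.

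Let $S\subseteq X_J^0$ be a stratum and choose $i_0\in J$. Over $S$, the $u_i$ with $i\in J$ are arbitrary and the others are determined. Rotating $u_{i_0}$ rotates $\alpha$ by the same angle. Hence there are equivariant homeomorphisms over $S$
\begin{equation}\label{eq:torus}
\rho^{-1}(S)\simeq Y_S\times S^1,\qquad Y_S\simeq\prod_{i\in J\setminus\{i_0\}}\mathbb S(L_i|_S),
\end{equation}
where the projection to $S^1$ is $\alpha$ and the last product is fibered over $S$.

\subsection{Comparison with the general fiber}
\begin{theorem}[{\cite[Theorem 1.1]{Rau}; see also \cite{NO,Arg}}]\label{thm:rau}
For $0<t<1$, the fixed locus $Y^\sigma$ is homeomorphic to $X_t(\R)$.
\end{theorem}

On the complex side we need the following standard fact. Let $e:X_\infty\to X$ be the base change of $X\setminus X_0$ to the universal cover of the punctured disc, and let $\psi\C=(Re_*\C)|_{X_0}$ be the complex of nearby cycles.

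\begin{lemma}\label{lem:nearby}
One has $\psi\C\simeq R\pi_*\C$.
\end{lemma}
\begin{proof}
The manifold with corners $\alpha^{-1}(1)$ has boundary $Y$ and interior $M=f^{-1}((0,1))$. If $e':M\to X$ is the inclusion, proper base change therefore gives $(Re'_*\C)|_{X_0}\simeq R\pi_*\C$. Lift $M$ to $X_\infty$. For a small coordinate polydisc $V$ centered on $X_0$, rotation of one coordinate gives $e^{-1}(V)\simeq(M\cap V)\times\R$. So the restriction $Re_*\C\to Re'_*\C$ is an isomorphism along $X_0$.
\end{proof}

\subsection{Construction of the complex}\label{sec:complex}
Following \cite[Section 3.4]{AM}, set
\[
C^p_{q,\mathfrak Z,A}=H_c^{p+q}(Y_p,A)=\bigoplus_{\dim S=p}H_c^{p+q}(Y_S,A).
\]
The differential is the connecting map for the closed subset $Y_p$ of $Y_p\cup Y_{p+1}$. In other words, these complexes are the rows of the first page of the spectral sequence of the stratified space $Y$.

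Changing the sign of the coordinate on $C$ replaces $\alpha^{-1}(1)$ by $\alpha^{-1}(-1)$, and this gives isomorphic complexes. Indeed, make the same construction with $\alpha^{-1}(\gamma)$, where $\gamma$ is a closed half-circle from $1$ to $-1$. By \eqref{eq:torus}, restriction to either end of $\gamma$ is an isomorphism on every term. We may thus assume $t>0$ from now on.

\section{Proof of Theorem \ref{main}(1)}\label{sec:one}
In this section (a) and (b) hold, the coefficients are $\F$, and $\beta(U)=\sum_i\dim H^i_c(U)$.

\subsection{The Smith inequality}
Let $U$ be the complement of a closed invariant subset in a compact Hausdorff space with an involution $\sigma$, and suppose $\beta(U)<\infty$. The Smith inequality, in Floyd's form (\cite{Flo}, \cite[Theorem III.7.9]{Bre}), states that for every $k$
\begin{equation}\label{eq:smith}
\sum_{i\ge k}\dim H_c^i(U^\sigma)\le\sum_{i\ge k}\dim H^i_c(U).
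\end{equation}

\subsection{A single stratum}
\begin{lemma}\label{lem:maximal}
Let $S$ be a stratum of dimension $p$. Then $H^i_c(Y_S^\sigma)=0$ for $i\ne p$, and $\beta(Y_S^\sigma)=\beta(Y_S)$. Moreover $H_c^{p+q}(Y_S)=0$ unless $0\le q\le n$.
\end{lemma}
\begin{proof}
Say $S\subseteq X_J^0$, and let $\ell=|J|-1$. By \eqref{eq:torus}, $Y_S^\sigma$ is a fiber product of $\ell$ double covers of $S(\R)$. These are trivial by (a), so $Y_S^\sigma$ consists of $2^\ell$ copies of $S(\R)$. The first claim follows from (a) and Poincar\'e duality.

Likewise $Y_S\to S$ is a tower of $\ell$ circle bundles, and by the Gysin sequence each of them at most doubles $\beta$. Using (b), Poincar\'e duality and \eqref{eq:smith}, we get
\[
\beta(Y_S)\le2^\ell\beta(S)=2^\ell\beta(S(\R))=\dim H^p_c(Y_S^\sigma)\le\sum_{i\ge p}\dim H^i_c(Y_S)\le\beta(Y_S).
\]
Equality holds throughout. This gives the second claim and the vanishing for $q<0$. The vanishing for $q>n$ holds because $Y_S$ is a manifold of dimension $2p+\ell\le p+n$.
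\end{proof}

\subsection{End of the proof}
Consider the two complexes
\[
C^p=\bigoplus_iH^i_c(Y_p),\qquad D^p=\bigoplus_iH_c^i(Y_p^\sigma),
\]
whose differentials are the connecting maps. By Lemma \ref{lem:maximal}, $C^\bullet=\bigoplus_{q=0}^nC^\bullet_{q,\mathfrak Z,\F}$, and $C^p$ and $D^p$ have the same dimension $c_p$. The lemma also shows that the spectral sequence of the stratified compact space $Y^\sigma$ has only one nonzero row, namely $D^\bullet$. Thus $\dim H^p(D^\bullet)=b_p(X_t(\R))$ by Theorem \ref{thm:rau}.

Let $r_p$ and $r'_p$ be the ranks of $C^p\to C^{p+1}$ and $D^p\to D^{p+1}$, and put $V_p=Y_p\cup Y_{p+1}$. The long exact sequences of $(V_p,Y_p)$ and $(V_p^\sigma,Y_p^\sigma)$ give
\[
\beta(V_p)=c_p+c_{p+1}-2r_p,\qquad \beta(V_p^\sigma)=c_p+c_{p+1}-2r'_p .
\]
By \eqref{eq:smith} we have $\beta(V_p^\sigma)\le\beta(V_p)$, that is, $r'_p\ge r_p$. Therefore
\[
b_p(X_t(\R))=c_p-r'_{p-1}-r'_p\le c_p-r_{p-1}-r_p=\dim H^p(C^\bullet),
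\]
which is Theorem \ref{main}(1). \qed

\begin{remark}
The proof computes the error term. If $\delta_p=\beta(V_p)-\beta(V_p^\sigma)$, then the two sides of Theorem \ref{main}(1) differ by exactly $(\delta_{p-1}+\delta_p)/2$.
\end{remark}

\section{Proof of Theorem \ref{main}(2)}\label{sec:two}
In this section we assume only (c).

\subsection{Notation}
For a bounded complex $F$ of sheaves of $\C$-vector spaces on $X_0$, let $C_q(F)$ be the complex with terms $C^p_q(F)=\HH_c^{p+q}(S_p,F)$ and with the connecting maps as differentials. By proper base change, $C_q(R\pi_*\C)=C^\bullet_{q,\mathfrak Z,\C}$.

A \emph{double complex} will be a finite complex $B=(B_0\to B_1\to\cdots)$ of such complexes. We put $\HH^j(B)=\HH^j(X_0,\Tot B)$ and
\[
T_q(B)=\Tot\big(C_q(B_0)\to C_q(B_1)\to\cdots\big).
\]
There is a spectral sequence
\begin{equation}\label{eq:ss}
E_2^{p,q}=H^p(T_q(B))\ \Longrightarrow\ \HH^{p+q}(B).
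\end{equation}
To obtain it, give $\Tot B$ the diagonal filtration, as in \cite{Del3}: its $p$-th step consists, in column $k$, of the extension by zero of $B_k|_{U_{p-k}}$. The maps $B_k\to B_{k+1}$ send each step into the next. Hence $E_1^{p,q}=\bigoplus_kC_q^{p-k}(B_k)$, and $d_1$ is the differential of $T_q(B)$.

\subsection{Open and closed strata}
\begin{lemma}\label{lem:trivial}
For a stratum $S\subseteq X_J^0$, the torus bundles $Y_S\to S$ and $\rho^{-1}(S)\to S$ are trivial.
\end{lemma}
\begin{proof}
Let $i\in J$. The restriction $H^2(X_i,\Q)\to H^2(S,\Q)$ is zero, since its source has weight $2$ and its target has weight $4$. As $H^2(S,\Z)$ has no torsion, $c_1(L_i|_S)=0$. So $L_i|_S$ is topologically trivial, and we conclude by \eqref{eq:torus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)(ii)]
By (c) and Poincar\'e duality, $H^*_c(S,\Z)$ is free of finite rank. By Lemma \ref{lem:trivial} and the K\"unneth formula, so is $H^*_c(Y_S,\Z)$. The natural maps $H^*_c(Y_S,\Z)\otimes A\to H_c^*(Y_S,A)$ are therefore bijective, and they commute with the connecting maps.
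\end{proof}

The weight argument in the next lemma is the one used in \cite[Section 6.4.2]{AM}, following \cite{IKMZ}.

\begin{lemma}\label{lem:closed}
The complex $C_q(\C_{X_J})$ has cohomology only in degree $q$. The odd cohomology of $X_J$ vanishes, and $H^{2q}(X_J)$ has type $(q,q)$.
\end{lemma}
\begin{proof}
The variety $X_J$ is a union of strata. The spectral sequence
\[
E_1^{p,q}=H_c^{p+q}(S_p\cap X_J,\Q)\Longrightarrow H^{p+q}(X_J,\Q)
\]
comes from exact sequences of pairs of varieties, so it is one of mixed Hodge structures (\cite{Del3}, \cite[Section 5.5]{PS}). For a stratum $S$ of dimension $p$, the group $H_c^{p+q}(S,\Q)\simeq H^{p-q}(S,\Q)^\vee(-p)$ has type $(q,q)$ by (c). Different rows thus have different weights, and $E_2=E_\infty$. As $X_J$ is smooth and projective, $H^{p+q}(X_J)$ is pure of weight $p+q$. Hence $E_2^{p,q}=0$ for $p\ne q$, and all the claims follow.
\end{proof}

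\subsection{Steenbrink's complex}
We first recall facts valid for every projective strictly semistable degeneration. Let $\Omega=\Omega_X^\bullet(\log X_0)$ be the holomorphic logarithmic de Rham complex. Let $P_k\subseteq\Omega$ be the subcomplex of forms with at most $k$ factors $dz_i/z_i$. By \cite[Section 3.1]{Del2}:
\begin{itemize}
\item $\Omega$ computes the derived direct image of $\C$ from $X\setminus X_0$, which is $R\rho_*\C$;
\item the inclusion $\tau_{\le k}\Omega\to P_k$ of the canonical truncation is a quasi-isomorphism;
\item $\mathcal H^k(\Omega)\simeq\bigoplus_{|J|=k}\C_{X_J}$ for $k\ge1$. On $X_J^0$, this is the constant sheaf $\bigwedge^k\C^J$, where $\C^J$ has basis $e_i=[dz_i/z_i]$.
\end{itemize}
Steenbrink's double complex $K$ and its finite increasing filtration $W$ are
\[
K_k=(\Omega/P_k)[k+1],\qquad W_mK_k=(P_{m+2k+1}/P_k)[k+1]\qquad(k\ge0),
\]
with $W_mK_k=0$ if $m+k<0$. These complexes are supported on $X_0$, and the map $K_k\to K_{k+1}$ is the wedge product with $df/f$. By the facts above,
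\begin{equation}\label{eq:trunc}
K_k\simeq(\tau_{>k}R\rho_*\C)[k+1],\qquad W_mK_k\simeq\tau_{\le m+k}K_k .
\end{equation}
In $\Gr_m^WK$ the maps between columns vanish, and the columns are
\begin{equation}\label{eq:gr}
\Gr^W_mK_k\simeq\bigoplus_{|J|=m+2k+1}\C_{X_J}[-m-k]\qquad(k\ge\max(0,-m)).
\end{equation}

\begin{theorem}[{Steenbrink \cite{Ste}; see \cite[Section 11.2]{PS}}]\label{thm:steenbrink}
There is an isomorphism $\Tot K\simeq\psi\C$ in the derived category. The group $H^j_{\lim}=\HH^j(K)$ underlies a mixed Hodge structure with the following properties.
\begin{enumerate}
\item $\dim\Gr_F^qH_{\lim}^{p+q}=h^{p,q}(X_t)$ for $t\ne0$.
\item The Hodge structure $\Gr^W_{j+m}H_{\lim}^j$ is the middle cohomology of the connecting maps
\begin{equation}\label{eq:row}
\HH^{j-1}(\Gr^W_{m+1}K)\to\HH^j(\Gr^W_mK)\to\HH^{j+1}(\Gr^W_{m-1}K),
\end{equation}
where $\HH^j(\Gr_m^WK)=\bigoplus_{k,J}H^{j-m-2k}(X_J)(-m-k)$, with $k$ and $J$ as in \eqref{eq:gr}.
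\end{enumerate}
\end{theorem}

In our situation, Lemma \ref{lem:closed} shows that only types of the form $(q,q)$ occur in $H^*_{\lim}$. Consequently
\begin{equation}\label{eq:hodge}
h^{p,q}(X_t)=\dim\Gr^W_{2q}H^{p+q}_{\lim}.
\end{equation}

\begin{lemma}\label{lem:T}
For every $q$:
\begin{enumerate}
\item $T_q(K)$ is quasi-isomorphic to $C^\bullet_{q,\mathfrak Z,\C}$;
\item the $T_q(W_mK)$ are subcomplexes of $T_q(K)$, and for $m'\le m$ the quotient of $T_q(W_mK)$ by $T_q(W_{m'}K)$ is $T_q(W_mK/W_{m'}K)$;
\item $T_q(\Gr_m^WK)$ has cohomology only in degree $q-m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S\subseteq X_J^0$ be a stratum. By Lemma \ref{lem:trivial}, $(R\rho_*\C)|_S$ is the direct sum of its shifted cohomology sheaves in the derived category. By \eqref{eq:trunc}, the same holds for $K_k|_S$, and $W_mK_k|_S\to K_k|_S$ is the inclusion of a direct summand. So $\HH^*_c(S,W_mK_k)\to\HH^*_c(S,K_k)$ is injective for all $m$. The long exact sequences now give (2).

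For (1), fix $j$ and filter the complex
\begin{equation}\label{eq:res}
\HH^j_c(S,K_0)\to\HH_c^j(S,K_1)\to\cdots
\end{equation}
by means of the truncations $\tau_{\le b}K_k$, $b\ge0$. By the splitting above, the $b$-th graded piece is
\[
H_c^{j-b}(S,\C)\otimes\Big(\textstyle\bigwedge^{b+1}\C^J\to\bigwedge^{b+2}\C^J\to\cdots\Big).
\]
Its differential is the wedge product with the nonzero vector $[df/f]=\sum_{i\in J}e_i$, so it is exact except at the first term. The same is then true of \eqref{eq:res}, which is therefore a resolution of $\HH_c^j(S,\Tot K)$. It follows that the projection $\Tot K\to K_0$ induces a quasi-isomorphism $C_q(\Tot K)\to T_q(K)$. Finally $C_q(\Tot K)\simeq C^\bullet_{q,\mathfrak Z,\C}$ by Theorem \ref{thm:steenbrink} and Lemma \ref{lem:nearby}.

For (3), by \eqref{eq:gr} the complex $T_q(\Gr_m^WK)$ is a direct sum of complexes $C_{q-m-k}(\C_{X_J})[-k]$. Each has cohomology only in degree $q-m$, by Lemma \ref{lem:closed}.
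\end{proof}

\subsection{End of the proof}
Fix $p$ and $q$, and put
\[
j=p+q,\qquad m=q-p,\qquad B=W_{m+1}K/W_{m-2}K .
\]
We compute $\HH^j(B)$ in two ways.

\subsubsection{Using the strata}
By Lemma \ref{lem:T}(2) and (3), the term $E_2^{p',q'}$ of the spectral sequence \eqref{eq:ss} for $B$ vanishes unless $q'-p'\in\{m-1,m,m+1\}$. For $s\geq2$, the differential $d_s$ lowers $q'-p'$ by $2s-1\ge3$, so it is zero. In total degree $j$ we have $q'-p'\equiv m\pmod 2$, so only $(p',q')=(p,q)$ contributes. Thus $\HH^j(B)\simeq H^p(T_q(B))$.

By the same lemma, $T_q(W_{m-2}K)$ has cohomology only in degrees $\ge p+2$, and $T_q(K/W_{m+1}K)$ only in degrees $\le p-2$. Removing these two pieces from $T_q(K)$ does not change $H^p$. With Lemma \ref{lem:T}(1), we obtain
\begin{equation}\label{eq:first}
\HH^j(B)\simeq H^p(T_q(K))\simeq H^p(C^\bullet_{q,\mathfrak Z,\C}).
\end{equation}

\subsubsection{Using the weights}
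Since $j-m$ is even, $\HH^j(\Gr^W_{m\pm1}K)$ is a sum of odd cohomology groups of the $X_J$, and it vanishes by Lemma \ref{lem:closed}. The spectral sequence of $W$ on $B$ has three columns, and in total degree $j$ only the middle one is left. No differential after $d_1$ enters or leaves the middle column. So $\HH^j(B)$ is the middle cohomology of \eqref{eq:row}. As $j+m=2q$, Theorem \ref{thm:steenbrink} gives
\begin{equation}\label{eq:second}
\HH^j(B)\simeq\Gr^W_{2q}H_{\lim}^{p+q}.
\end{equation}

Combining \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:hodge}, we find $\dim H^p(C^\bullet_{q,\mathfrak Z,\C})=h^{p,q}(X_t)$. By (ii) with $A=\C$, this is Theorem \ref{main}(2)(i). \qed

\end{document}
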